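\documentclass[a4paper,10pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title[Maps with Prescribed Degrees on Surfaces]{Limit Laws of Maps with Prescribed Degrees\\ on Arbitrary Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic number of rooted maps with degrees in an arbitrary (finite or infinite) set $D$ on an arbitrary closed surface, orientable or not. The degree counts satisfy a central limit theorem in $\ell^1$, with an explicit covariance that does not depend on the surface. We also obtain an asymptotic version of Tutte's slicings formula which allows odd degrees and holds on every surface. The proofs rest on Tutte's equations, written in a basis of Chebyshev polynomials, where they become a recursion with a universal scaling limit.
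\end{abstract}

\maketitle

\section{Introduction and Results}

A \emph{map} is a connected multigraph drawn on a closed surface $\Sf$ in such a way that all faces are discs; maps are considered up to homeomorphism. A map is \emph{rooted} if a corner is distinguished and given one of its two directions. We write $\chi=2-h$ for the Euler characteristic of $\Sf$, so that $h=2g$ for the orientable surface of genus $g$. All results are stated for face degrees. By duality, Theorems~\ref{Th1}--\ref{Th3} apply to vertex degrees as well.

Bender and Canfield \cite{BC86} proved that for every surface $\Sf$ there is a constant $t_\Sf>0$ such that the number of rooted maps on $\Sf$ with $n$ edges is asymptotic to
\begin{equation}\label{eqBC}
t_\Sf\, n^{-5\chi/4}\,12^n .
\end{equation}
For the sphere, $t_\Sf=2/\sqrt\pi$. Collet, Drmota and Klausner \cite{CDK} showed that on the sphere the exponent $-5/2$ survives if the degrees are restricted to any set $D\not\subseteq\{1,2\}$, and that the degree counts are asymptotically Gaussian. They outlined an extension to bipartite maps on orientable surfaces, and they left two cases open: odd degrees in positive genus, and non-orientable surfaces. Our first theorem settles both.

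\begin{theorem}\label{Th1}
Let $\Sf$ be any closed surface and let $D\not\subseteq\{1,2\}$ be any set of positive integers. Put $\nu=2$ if all elements of $D$ are even, $\nu=1$ otherwise, and $\overline d=\gcd(D)/\nu$. Let $Z_n$ be the number of rooted maps on $\Sf$ with $n$ edges and all face degrees in $D$. Then
\begin{equation}\label{eqTh1}
Z_n\sim \gcd(D)\; t_\Sf\,(\lambda n)^{-5\chi/4}\rho^{-n},\qquad n\equiv 0 \bmod \overline d,
\end{equation}
with positive constants $\lambda,\rho$. The numbers $X_n^{(d)}$ of faces of degree $d\in D$ in a uniformly chosen such map satisfy
\[
\mathbb E X_n^{(d)}=\mu_dn+\bigo(1),\qquad \operatorname{Cov}(X_n^{(d)},X_n^{(d')})=\Sigma_{d,d'}\,n+\bigo(1),
\]
and $n^{-1/2}(X_n^{(d)}-\mu_dn)_{d\in D}$ converges weakly in $\ell^1$ to a centred Gaussian vector with covariance $\Sigma$. For a bounded real sequence $(\theta_d)_{d\in D}$ we have $\theta^T\Sigma\theta=0$ if and only if $\theta_d/d$ is constant. None of $\lambda,\rho,\mu_d,\Sigma$ depends on $\Sf$.
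\end{theorem}

Since the degrees add up to $2n$, there are no such maps unless $\overline d$ divides $n$. (In the arXiv version of \cite{CDK} the period is taken to be $1$ whenever $D$ has an odd element, which has to be corrected for sets like $D=\{3\}$.) Even on the sphere the theorem adds something to \cite{CDK}, where the limiting variances are only shown to be non-negative: they are all positive as soon as $|D|\ge2$.

Several other cases of \eqref{eqTh1} were known. Even degrees on the sphere were treated by Bender and Canfield \cite{BC94}. Gao handled triangulations \cite{Gao91} and some special finite sets $D$ \cite{Gao93} on all surfaces, and he observed in \cite{GaoP} that many families of maps follow the pattern \eqref{eqTh1}. Chapuy \cite{Cha09} covered all finite sets of even degrees on orientable surfaces. For bounded degrees on orientable surfaces, the singular exponents also come out of the topological recursion \cite{Eyn}; see \cite{EW} for a single odd degree.

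The constants are best described for weighted maps. Let $\q=(q_1,q_2,\ldots)$ be non-negative weights with support $D\not\subseteq\{1,2\}$, and suppose that $\sum q_dx^d$ has radius of convergence $r\in(0,\infty]$. The weight of a map is the product of $q_{\deg f}$ over its faces $f$. We set
\[
\beta_d(y)=\sum_{k=0}^{d-1}\binom{d-1}{k}\binom{k}{\lfloor k/2\rfloor}y^{d-1-k},
\qquad
\mathcal F(\xi,y)=\frac{1+\sum_d q_d\,\xi^d\beta_d(y)}{\xi^2(1+y)} .
\]
In the spirit of \cite{MM07}, we call $\q$ \emph{regular} if the minimum of $\mathcal F$ over $\xi>0$, $y\ge0$ is attained at a point with $\xi(2+y)<r$. This point will turn out to be unique.

A \emph{frequency vector} is a non-negative, exponentially decaying sequence $\alpha=(\alpha_d)$ with $\sum d\alpha_d=2$ and $\sum\alpha_d<1$. It is \emph{even} if $\alpha_d=0$ for all odd $d$. We will see that
\[
\Psi_\alpha(y)=\sum_d\alpha_d\log\beta_d(y)-\log(1+y)
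\]
has exactly one stationary point $y=y(\alpha)\ge0$. At this point we define
\begin{equation}\label{eqA}
A_\pm(\alpha)=\sum_d\alpha_d\,\frac{(2\mp y)\beta_d''(y)\pm(d-2)\beta_d'(y)}{\beta_d(y)},
\qquad J(\alpha)=\frac{A_-(\alpha)}{\Psi_\alpha''(y)},
\end{equation}
except that $J(\alpha)=1$ for even $\alpha$. In the even case $y=0$ and $A_+=\sum d(d-2)\alpha_d$.

\begin{theorem}\label{Th2}
Let $\q$ be regular. Then Theorem~\ref{Th1} holds for the total weight $Z_n=Z_n(\q)$ of the rooted maps on $\Sf$ with $n$ edges, and for maps chosen proportionally to their weight. If $(\xi,y)$ minimises $\mathcal F$ and $B=1+\sum q_d\xi^d\beta_d(y)$, then
\begin{equation}\label{eqTh2}
\rho=\frac1{\mathcal F(\xi,y)},\qquad \mu_d=\frac{q_d\,\xi^d\beta_d(y)}{B},\qquad \lambda^5=\frac{2A_+(\mu)}{B^4},
\end{equation}
and $\Sigma$ is given by \eqref{eqSigma}. The sequence $\q$ is regular whenever $r=\infty$ or $\sum\sqrt d\,q_dr^d=\infty$.
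\end{theorem}

The last condition holds for the indicator sequence of any $D$, so Theorem~\ref{Th2} contains Theorem~\ref{Th1}. It also holds for the weights $q_d=\Theta(d^{a})$, $a\ge-3/2$, considered in \cite{CDK}.

Next we prescribe the number of faces of each degree exactly.

\begin{theorem}\label{Th3}
Fix $\Sf$, $d_{\max}$ and $\eps>0$. Let $N_\Sf(\n)$ be the number of rooted maps on $\Sf$ with $n_d$ faces of degree $d$ for $d\le d_{\max}$ and no other faces, where $\sum dn_d=2n$. Such maps have $V=n+\chi-\sum n_d$ vertices. Suppose that $V\ge\eps n$, and that the number of faces of odd degree is either $0$ or at least $\eps n$. Then, uniformly as $n\to\infty$,
\begin{equation}\label{eqTh3}
N_\Sf(\n)\sim t_\Sf\sqrt{\pi J}\;(2A_+n)^{h/4}\;\frac{n!}{V!}\,\frac1{(1+y)^{n}}\prod_d\frac{\beta_d(y)^{n_d}}{n_d!},
\end{equation}
where $y$, $A_+$ and $J$ are evaluated at $\alpha=\n/n$.
\end{theorem}

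For even degrees on the sphere, the right-hand side is Tutte's exact formula \cite{Tutte}. (An exact planar formula for odd degrees, in the form of a multiple sum, is given in \cite{BGM1}.) For orientable surfaces and even degrees occurring in fixed positive proportions, \eqref{eqTh3} was recently proved by Barhoumi, Gharakhloo and Hayford \cite{BGH}, with relative error $\bigo(n^{-1/2})$. They conjectured \cite[Conjecture~1]{BGH} that odd degrees change only the exponential growth rate in their formula. In our notation this amounts to using $J=1$ and $A_+=\sum d(d-2)\alpha_d$ throughout. Theorem~\ref{Th3} confirms the conjectured exponent and determines the growth rate, but it refutes the conjectured constant. Indeed, for triangulations we have $y=\sqrt3-1$, $A_+=1$ and $J=2$. So if almost all faces are triangles, then the quotient of the true and the conjectured constant is close to $2^{(1-g)/2}$.

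Finally we consider bipartite maps. The following result contains \cite[Theorem~1.3]{CDK}. For orientable surfaces and finite $D$, the factor $2^{-h}$ is due to Chapuy \cite{Cha09}.

\begin{theorem}\label{Th4}
If all face degrees are even, then Theorems~\ref{Th1}--\ref{Th3} hold for bipartite maps, with $2^{-h}t_\Sf$ in place of $t_\Sf$.
\end{theorem}

We only determine leading terms. We do not treat weights that are not regular, nor degree sequences with a positive but sublinear number of odd faces.

In Section~\ref{sec2} we turn Tutte's equations into a recursion in which the weights enter only through one Laurent series $P$. Section~\ref{sec3} shows that this recursion has a scaling limit which does not depend on the weights. As in \cite{GaoP}, the constants can then be read off from \eqref{eqBC}. The central limit theorem is proved in Section~\ref{sec4}, and Theorems~\ref{Th3} and~\ref{Th4} in Sections~\ref{sec5} and~\ref{sec6}.

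\section{Maps with Boundaries}\label{sec2}

In this section $\q$ is any complex sequence and we work with formal power series in $u$. A face of degree $d$ has weight $p_d=q_du^d$, so that $z=u^2$ marks edges. A parameter $b\in\{0,1\}$ indicates whether we count only orientable maps ($b=0$) or all maps ($b=1$).

\subsection{Deleting the Root Edge}

Consider rooted maps of Euler characteristic $2-h$ with $k$ distinct labelled faces of degrees $\ell_1,\ldots,\ell_k$, called boundaries. The first boundary contains the root, and each of the others has a marked corner without direction. Let $F_h(\ell_1,\ldots,\ell_k)$ be their generating series, where boundaries carry no weight. We put $F_0(0)=1$. All other series with a zero argument vanish, as do those with $h<0$.

The following equation is classical; see \cite{BC86,Gao93,Eyn}. For $\ell\ge0$ and a list $\ell_I=(\ell_i)_{i\in I}$,
\begin{equation}\label{eqTutte}
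\begin{aligned}
F_h(\ell+1,\ell_I)={}&\sum_dp_dF_h(\ell+d-1,\ell_I)+\sum_{i\in I}\ell_iF_h(\ell+\ell_i-1,\ell_{I\setminus i})\\
&+b\,\ell F_{h-1}(\ell-1,\ell_I)+(1+b)\sum_{a+c=\ell-1}F_{h-2}(a,c,\ell_I)\\
&+\sum_{a+c=\ell-1}\ \sum_{h_1+h_2=h,\ I_1\sqcup I_2=I}F_{h_1}(a,\ell_{I_1})F_{h_2}(c,\ell_{I_2}).
\end{aligned}
\end{equation}
To check the normalisation, delete the edge that follows the root corner. Its other side may lie in an ordinary face, or in the $i$th boundary, whose marked corner has $\ell_i$ possible positions. Otherwise both sides lie in the root face. If they are glued with a twist, then there are $\ell$ positions for the second side, and the deletion removes a cross-cap. If they are glued without a twist, then the root face splits into two faces, each with a directed corner. When the map stays connected, we have to forget the direction of the second corner. Both directions occur if $b=1$, and exactly one occurs if $b=0$.

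The generating series of rooted maps with at least one edge is $M_h=\sum_dp_dF_h(d)$. Taking $\ell=1$ in \eqref{eqTutte} gives
\begin{equation}\label{eqM0}
F_h(2)=M_h+\delta_{h,0}+b\,\delta_{h,1},\qquad F_0(2,2)=(u\partial_u+2)F_0(2).
\end{equation}

\subsection{Counting in the Chebyshev Basis}

Put $Q(x)=\sum_dp_dx^{d-1}$ and $W(x)=x-Q(x)$. We substitute $x=S+\gamma(w+w^{-1})$ and write
\[
a_k=[w^k]Q(x),\qquad v_k=[w^k]W(x),\qquad c_k=[w^k]W'(x).
\]
The series $S=\bigo(u)$ and $\gamma=1+\bigo(u)$ are defined by
\begin{equation}\label{eqsys}
S=a_0,\quad \gamma^2=1+\gamma a_1,\qquad\text{or equivalently}\qquad v_0=0,\quad\gamma v_1=1.
\end{equation}
Up to normalisation, this is the system for planar mobiles used in \cite{CDK}. The expressions
\[
T_k=w^k+w^{-k},\qquad U_k=\frac{w^k-w^{-k}}{w-w^{-1}}
\]
are polynomials in $x$. We have $W=\sum_{k\ge1}v_kT_k$, and we define
\begin{equation}\label{eqP}
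P(w)=\sum_{j\in\mathbb Z}P_jw^j=\gamma\sum_{k\ge2}a_kU_k,\qquad\text{so that}\qquad 1-P=\gamma\sum_{k\ge1}v_kU_k.
\end{equation}
Let $G_j=G_{-j}$ and $L_j$ be given by
\[
\frac1{1-P}=\sum_{j\in\mathbb Z}G_jw^j,\qquad \frac{w\,\partial_wP}{1-P}=\sum_{j\ge1}L_j(w^j-w^{-j}).
\]

We extend $\langle x^{\ell_1},\ldots,x^{\ell_k}\rangle_h=F_h(\ell_1,\ldots,\ell_k)$ to a multilinear form on $\mathbb C[x][[u]]$, and for positive integers $m_i$ we set
\[
\tau_h(m_1,\ldots,m_k)=\langle T_{m_1},\ldots,T_{m_k}\rangle_h .
\]
Write $[a]=a$ if $a$ is positive and even, and $[a]=0$ otherwise. We need three kernels:
\begin{gather*}
K_1(j,a,c)=\tfrac12[j-a-c],\qquad K_2(j,a)=\tfrac14(j+a)[j-a],\\
K_3(j,m,a)=\tfrac m2\bigl([j+m-a]-[\,|j-m|-a]\bigr).
\end{gather*}

\begin{proposition}\label{Pro1}
We have $\tau_0(m,m')=m\,\delta_{m,m'}$ and $\tau_1(m)=b\,(\mathbf 1_{m\ \mathrm{even}}+L_m)$. If $k=|I|+1$ and $h+k\ge3$, then
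\begin{equation}\label{eqrec1}
\tau_h(m,m_I)=\sum_{j\ge1}(G_{m-j}-G_{m+j})\,Y_h(j,m_I),
\end{equation}
where
\begin{equation}\label{eqrec2}
\begin{aligned}
Y_h(j,m_I)={}&\sum_{a,c\ge1}K_1(j,a,c)\Bigl((1+b)\tau_{h-2}(a,c,m_I)+{\sum}'\tau_{h_1}(a,m_{I_1})\tau_{h_2}(c,m_{I_2})\Bigr)\\
&+b\sum_{a\ge1}K_2(j,a)\tau_{h-1}(a,m_I)+\sum_{i\in I}\sum_{a\ge1}K_3(j,m_i,a)\tau_h(a,m_{I\setminus i}).
\end{aligned}
\end{equation}
Here $\sum'$ runs over $h_1+h_2=h$ and $I_1\sqcup I_2=I$ with $(h_i,I_i)\ne(0,\emptyset)$ for $i=1,2$. Moreover,
\begin{equation}\label{eqM}
\begin{aligned}
M_h&=\gamma^2\tau_h(2)+2S\gamma\,\tau_h(1)-b\,\delta_{h,1}\qquad(h\ge1),\\
(z\partial_z+1)(1+M_0)&=\gamma^4+2S^2\gamma^2 .
\end{aligned}
\end{equation}
\end{proposition}

The substitution for $x$ is the Zhukovsky transformation, and the proposition is a coefficient form of the usual solution of the loop equations \cite{CE,Eyn}. For $b=0$ the $\tau_h$ are related to maps with tight boundaries \cite{BGM2}, and for $b=0$, $P=0$ the recursion is a variant of Norbury's \cite{Nor}. The series $P$ plays the role of the series of elementary cells in \cite{Cha09,CDK}.

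\begin{proof}
Primes denote derivatives in $x$. Let $\Delta f=(f(x_1)-f(x_2))/(x_1-x_2)$, viewed as a tensor. We use the elementary identities
\begin{gather}
T_kU_m=U_{m+k}+U_{m-k},\qquad U_kU_m=U_{|m-k|+1}+U_{|m-k|+3}+\cdots+U_{m+k-1},\label{eqch1}\\
\gamma\Delta U_m=\sum_{0<i<m}U_i\otimes U_{m-i},\qquad \gamma T_m'=mU_m,\qquad
\gamma U_m'=\sum_{\substack{|a|<m\\ a\equiv m\ (2)}}\frac{m^2-a^2}4\,w^a .\label{eqch2}
\end{gather}
Let $[U_1]f=([w^0]-[w^2])f$ be the coefficient of $U_1=1$ in the basis $(U_k)_{k\ge1}$. Then $[U_1]U_kU_m=\delta_{k,m}$. Hence the form $\Lambda(f)=[U_1]\bigl((1-P)f\bigr)$ satisfies $\Lambda(U_k)=\gamma v_k$, and in particular $\Lambda(1)=1$. Since $U_{-k}=-U_k$, we get
\[
\Lambda(WU_m)=\gamma\sum_{0<i<m}v_iv_{m-i}=(\Lambda\otimes\Lambda)(\Delta U_m).
\]
This is \eqref{eqTutte} for $h=0$, $I=\emptyset$. That equation determines its solution, by induction on the power of $u$ and then on $\ell$. Thus $\langle f\rangle_0=\Lambda(f)$.

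For $(h,k)\ne(0,1)$ we replace $x^\ell$ in \eqref{eqTutte} by a general $f$, and move the first sum and the two terms containing $\Lambda$ to the left. With $\Xi f=Wf-2(\mathrm{id}\otimes\Lambda)\Delta f$ this gives
\begin{equation}\label{eqloop}
\begin{aligned}
\langle\Xi f,f_I\rangle_h={}&(1+b)\langle\Delta f,f_I\rangle_{h-2}
+{\sum}'\bigl(\langle\,\cdot\,,f_{I_1}\rangle_{h_1}\otimes\langle\,\cdot\,,f_{I_2}\rangle_{h_2}\bigr)(\Delta f)\\
&+b\langle f',f_I\rangle_{h-1}+\sum_{i\in I}\langle ff_i',f_{I\setminus i}\rangle_h .
\end{aligned}
\end{equation}
By \eqref{eqch1} and \eqref{eqch2}, $\Xi U_m=\sum_kv_k(U_{m+k}-U_{|m-k|})$. The linear map $\Theta\colon U_j\mapsto T_j=U_{j+1}-U_{j-1}$ ($j\ge1$) sends $U_kU_m$ to $U_{m+k}-U_{|m-k|}$. Therefore $\gamma\,\Xi f=\Theta\bigl((1-P)f\bigr)$, and $\Xi f=T_m$ is solved by
\[
f=\frac{\gamma U_m}{1-P}=\gamma\sum_{j\ge1}(G_{m-j}-G_{m+j})U_j .
\]
We insert this $f$ and $f_i=T_{m_i}$ into \eqref{eqloop}. For $(h,k)=(0,2)$ we find $\tau_0(m,m')=\Lambda(fT_{m'}')=m'\delta_{m,m'}$. For $(h,k)=(1,1)$ we find
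\[
\tau_1(m)=b\Lambda(f')=b\,[U_1]\Bigl(\gamma U_m'+U_m\sum_{j\ge1}L_jU_j\Bigr)=b\,(\mathbf 1_{m\ \mathrm{even}}+L_m).
\]
If $h+k\ge3$, then each form on the right of \eqref{eqloop} vanishes when one of its arguments is constant. The coefficient of $T_a\otimes T_c$ in $\gamma\Delta U_j$ is $K_1(j,a,c)$. The coefficients of $T_a$ in $\gamma U_j'$ and in $\gamma U_jT_m'$ are $K_2(j,a)$ and $K_3(j,m,a)$. This proves \eqref{eqrec1}. Finally, \eqref{eqM} follows from \eqref{eqM0} and $x^2=\gamma^2T_2+2S\gamma T_1+S^2+2\gamma^2$.
\end{proof}

The recursion also has an analytic meaning. For $\delta>0$ let $\mathcal P$ be the Banach space of bounded holomorphic functions on the annulus $|\log|w||<2\delta$ with $P(w)=P(1/w)$. Let $\mathcal P_0$ be the open subset on which $P(w)\ne1$ for $|w|=1$. On $\mathcal P_0$ we define $G_j$ and $L_j$ as Fourier coefficients on the unit circle. They decay exponentially, locally uniformly in $P$. By induction on $h+k$, Proposition~\ref{Pro1} defines holomorphic functions $\tau_h(\m)$ on $\mathcal P_0$ that grow polynomially in $\m$, again locally uniformly.

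If $r>0$ and $u$ is small, then the series \eqref{eqP} lies in $\mathcal P_0$. The Taylor series in $u$ of the resulting functions satisfy the formal recursion, so they are the generating series. Thus, by \eqref{eqM}, \emph{$M_h$ can be continued analytically along with $S$ and $\gamma$ as long as $P\in\mathcal P_0$.}

\section{Asymptotic Enumeration}\label{sec3}

\subsection{The Critical Point}

The numbers $\mathfrak b_k=\binom k{\lfloor k/2\rfloor}$ satisfy $2^k/(2\sqrt{k+1})\le \mathfrak b_k\le2^k$ and, for $k\ge1$,
\[
(k+1)\mathfrak b_k=2k\,\mathfrak b_{k-1}+\mathfrak b_k\mathbf 1_{k\ \mathrm{even}}=2\mathfrak b_{k-1}+4(k-1)\mathfrak b_{k-2}.
\]
Comparing coefficients of $y$, we obtain $\beta_d'=(d-1)\beta_{d-1}$ and
\begin{gather}
\begin{aligned}
([w^0]+[w^1])(w+y+w^{-1})^{d-1}&=\beta_d,\\
[w^0](w+y+w^{-1})^{d-1}&=d\beta_d-(y+2)\beta_d',
\end{aligned}\label{eqb1}\\
(4-y^2)\beta_d''+(2(d-1)y+2)\beta_d'=d(d-1)\beta_d,\label{eqode}\\
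(y+2)^{d-1}/(2\sqrt d)\le\beta_d\le(y+2)^{d-1},\qquad \beta_d\ge(1+y)^{d-1}\qquad(y\ge0).\label{eqb2}
\end{gather}

\begin{lemma}\label{Le1}
For $d\ge3$ the function $g_d=(1+y)\beta_d'/\beta_d$ has positive derivative on $(0,\infty)$. For every frequency vector $\alpha$, the function $\Psi_\alpha'$ has a unique zero $y\ge0$. If $\alpha$ is even, then $y=0$. Otherwise $y>0$ and $\Psi_\alpha''(y)>0$.
\end{lemma}

\begin{proof}
We have
\[
\frac{\beta_d^2\,g_d'}{d-1}=\beta_{d-1}\bigl(\beta_d-(1+y)\beta_{d-1}\bigr)+(d-2)(1+y)\bigl(\beta_d\beta_{d-2}-\beta_{d-1}^2\bigr).
\]
The first summand is positive, because $\beta_d-(1+y)\beta_{d-1}=\sum_k\binom{d-2}k(\mathfrak b_{k+1}-\mathfrak b_k)y^{d-2-k}$. By \eqref{eqb1}, $\beta_d=\frac1\pi\int_0^\pi(y+2\cos\phi)^{d-1}(1+\cos\phi)\,\dd\phi$. So by the Cauchy--Schwarz inequality the second summand is non-negative if $d$ is odd or $y\ge2$.

Now let $d\ge4$ be even and $0\le y<2$. With $t=1/(1+y)>1/3$, equation \eqref{eqode} reads $(4-y^2)\,t\,g_d'=R(t,g_d)$, where
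\[
R(t,g)=d(d-1)-2\bigl(d-1-(d-2)t\bigr)g-(3t^2+2t-1)g(g-1).
\]
For $g\ge d/2$ we have $\partial_tR=2g\bigl(d-2-(3t+1)(g-1)\bigr)<0$. Hence $g_d''>0$ at each zero of $g_d'$ at which $g_d\ge d/2$. Since $g_d(0)=d/2$ and $R(1,d/2)=0$, the derivative $g_d'$ is positive just to the right of $0$. At a first zero of $g_d'$ in $(0,2)$ we would have $g_d>d/2$ and $g_d''\le0$, which is impossible.

As $g_1=0$ and $g_2=1$, and as $\alpha_d>0$ for some $d\ge3$, the function $(1+y)\Psi_\alpha'=\sum\alpha_dg_d-1$ has positive derivative on $(0,\infty)$. Its limit at infinity is $1-\sum\alpha_d>0$. Its value at $0$ is $-\frac12\sum_{d\ \mathrm{odd}}\alpha_d$, because $g_d(0)=\lfloor d/2\rfloor$.
\end{proof}

\begin{lemma}\label{Le2}
The function $\mathcal F$ has a unique minimiser. If $r=\infty$ or $\sum\sqrt d\,q_dr^d=\infty$, then $\q$ is regular. A point with $\xi(2+y)<r$ is the minimiser if and only if there is a number $B$ such that $\mu_d=q_d\xi^d\beta_d(y)/B$ satisfies
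\begin{equation}\label{eqcrit}
\sum_d\mu_d=1-\frac1B,\qquad\sum_dd\mu_d=2,\qquad\Psi_\mu'(y)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $d_0\in D$ with $d_0\ge3$, and put $\eta=\xi(1+y)$. By \eqref{eqb2}, $\mathcal F\ge(1+y)\eta^{-2}+q_{d_0}\eta^{d_0-2}$. Since $\mathcal F$ is lower semicontinuous, it attains its minimum, and by \eqref{eqb2} we have $\xi(2+y)\le r$ there. If equality holds and $\sum\sqrt d\,q_dr^d=\infty$, then the left derivative of $\mathcal F$ in $\xi$ is $+\infty$, which contradicts minimality.

By Lemma~\ref{Le1}, $\log\beta_d$ is convex in $\log(1+y)$, and strictly so for $d=d_0$. By H\"older's inequality, $\log\mathcal F$ is then strictly convex in $(\log\xi,\log(1+y))$ where it is finite. So the minimiser is unique. The first equation in \eqref{eqcrit} defines $B$, and the other two say that the gradient of $\log\mathcal F$ vanishes. This is sufficient for a minimum. It is also necessary: if $y=0$ and $\sum d\mu_d=2$, then $\partial_y\log\mathcal F=\Psi'_\mu(0)\le0$, so this derivative vanishes at a minimum on the boundary, too.
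\end{proof}

To relate this to \eqref{eqsys}, we associate with $(u,S,\gamma)$ the quantities
\[
\xi=u\gamma,\qquad y=S/\gamma,\qquad B=\gamma(S+\gamma),\qquad \mu_d=q_d\xi^d\beta_d(y)/B.
\]
By \eqref{eqb1},
\begin{equation}\label{eqdict}
\begin{gathered}
\gamma(a_0+a_1)=B\sum\mu_d,\qquad \gamma a_0=B\sum\mu_d\Bigl(d-(y+2)\frac{\beta_d'}{\beta_d}\Bigr),\\
\gamma^2(c_0+c_1)=-B\,\Psi_\mu'(y).
\end{gathered}
\end{equation}
Differentiating $W(x)$ in $w$ gives $kv_k=\gamma(c_{k-1}-c_{k+1})$. So on solutions of \eqref{eqsys} we have
\begin{equation}\label{eqP1}
1-P(\pm1)=\gamma^2(c_0\pm c_1).
\end{equation}
It follows from \eqref{eqdict} and \eqref{eqP1} that \emph{\eqref{eqcrit} is equivalent to \eqref{eqsys} together with $P(1)=1$.}

From now on we fix a regular sequence $\q^*$ with support $D$. Its minimiser $(\xi,y)$ corresponds to a solution $(u^*,S^*,\gamma^*)$ of \eqref{eqsys} with $u^*,\gamma^*>0$ and $(u^*)^2=\rho^*:=1/\min\mathcal F$. We write $p_d^*$ and $P^*$ for the associated weights and Laurent series. Then $P^*(1)=1$, and $S^*=0$ if and only if $\nu=2$.

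\begin{lemma}\label{Le3}
As power series in $p_1,p_2,\ldots$, the series $S$ and $\gamma$ converge absolutely for $|p_d|\le p_d^*$, and their values at $p^*$ are $S^*$ and $\gamma^*$. In this range $P(w)\ne1$ for $|w|=1$, unless $p_d=p_d^*$ for all $d$ or $p_d=(-1)^dp_d^*$ for all $d$. On the unit circle, $P^*(w)=1$ holds exactly for $w^\nu=1$.
\end{lemma}

\begin{proof}
Both $a_0$ and $a_1/\gamma$ are series in $p_d,S,\gamma^2$ with non-negative coefficients, and $\gamma=(1-a_1/\gamma)^{-1/2}$. So $S$, $\gamma$ and $P$ have non-negative coefficients. Iterating \eqref{eqsys} from $(S,\gamma^2)=(0,1)$ shows that the series converge at $p^*$ to a solution with $S\le S^*$ and $\gamma\le\gamma^*$. By the first formula in \eqref{eqdict}, every solution satisfies $\mathcal F(u\gamma,S/\gamma)=u^{-2}$. Since the minimiser is unique, $(S,\gamma)=(S^*,\gamma^*)$.

Let $p_d=\omega_dp_d^*$ with $|\omega_d|\le1$ for $d\in D$, and suppose that $P(w)=1$ with $|w|=1$. Since $P^*(1)=1$, every monomial of $P$ in the variables $(p_d)_{d\in D}$ and $w$ takes the value $1$ at $((\omega_d),w)$. Now $P$ contains all monomials of $p_{d_0}\gamma^{d_0}U_{d_0-1}$. Hence $w^2=1$, and all monomials of $\gamma^2$ take the value $1$. By \eqref{eqsys}, $\gamma^2$ contains $p_d$ for even $d$. It also contains the monomials of $p_{d_0}S$ if $d_0$ is odd, and those of $p_{d_0}S^2$ if $d_0$ is even. As $S$ contains $p_d$ for all odd $d$, we conclude that $\omega_d=1$ for even $d$, and that all $\omega_d$ with odd $d$ equal the same sign.

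If $\nu=1$, then $S^*>0$, so $a_2>0$ and $P_1^*>0$, which excludes $w=-1$. If $\nu=2$, then $P^*$ is an even function.
\end{proof}

\subsection{The Singular Expansion}

Choose $r_1$ with $\xi(2+y)<r_1<r$. Let $\mathcal Q$ be the Banach space of complex sequences with norm $\sum|q_d|r_1^d$. If $\nu=2$, we only admit sequences supported on the even integers, so that $S=0$ and $P$ is even. We take $\delta$ so small that $u^*(S^*+2\gamma^*\cosh2\delta)<r_1$, and that all zeros of $1-P^*$ with $|\log|w||\le\delta$ lie on the unit circle. Then $P\in\mathcal P$ depends holomorphically on $(u,S,\gamma,\q)$ near every point considered in Lemma~\ref{Le3}. We put
\[
x_\pm=S\pm2\gamma,\qquad \sigma^2=\sum_jj^2P_j .
\]
Note that $\sigma^2>0$ at $P^*$.

\begin{lemma}\label{Le4}
For $\q\in\mathcal Q$ near $\q^*$, the system \eqref{eqsys} with $P(1)=1$ has a solution near $(u^*,S^*,\gamma^*)$ that is holomorphic in $\q$. At this critical solution put $\rho(\q)=u^2$, $x_c=x_+$ and $H=6B/\sigma^2$. Then
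\begin{equation}\label{eqLe4a}
3\sigma^2=BA_+(\mu),\qquad -q_d\,\partial_{q_d}\log\rho=\mu_d .
\end{equation}
Near $(u^*,\q^*)$, the series $S,\gamma$ continue to holomorphic functions of $\q$ and $s=\sqrt{1-z/\rho(\q)}$, and
\begin{equation}\label{eqLe4b}
x_+=x_c-\tfrac23\gamma\sqrt H\,s+\bigo(s^2),\qquad 1-P(1)=\tfrac12\sigma^2\sqrt H\,s+\bigo(s^2),
\end{equation}
with coefficients taken at the critical solution. If $\nu=1$, then $x_-$ has no linear term in $s$.
\end{lemma}

\begin{proof}
Using $v_1=\gamma(c_0-c_2)$, we compute the total differentials
\begin{equation}\label{eqdiff}
\dd v_0\pm\gamma^{-1}\dd(\gamma v_1)=(c_0\pm c_1)\,\dd x_\pm-\sum_d\bigl(([w^0]\pm[w^1])x^{d-1}\bigr)\,\dd p_d .
\end{equation}
Along solutions of \eqref{eqsys}, the upper sign gives
\begin{equation}\label{eqdiff2}
(1-P(1))\,\dd x_+=\gamma B\sum_d\mu_d\,\dd\log p_d .
\end{equation}
Let $\nu=1$. At the base point we have $c_0+c_1=0$ and $\sum d\mu_d=2$, and $c_0-c_1\ne0$ by Lemma~\ref{Le3}. So by \eqref{eqdiff} the Jacobian of \eqref{eqsys} with respect to $(u,x_-)$ is triangular and invertible, and $u,x_-$ are holomorphic functions of $(x_+,\q)$. Their derivatives in $x_+$ vanish where $P(1)=1$. If $\nu=2$, then $x_-=-x_+$, the equation $v_0=0$ is void, and the same conclusions hold for $u$.

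We have $c_0+c_1=\frac12[w^0](2+T_1)W'$ and $\partial x/\partial x_\pm=(2\pm T_1)/4$. By \eqref{eqch2}, $[w^0](2+T_1)^2\gamma U_k'=2(k^2-1)$. Also $\sum_jj^2[w^j]U_k=k(k^2-1)/3$. Thus
\[
\partial_{x_+}(c_0+c_1)=\tfrac18[w^0](2+T_1)^2W''=\frac1{4\gamma^2}\sum_{k\ge1}k(k^2-1)v_k=-\frac{3\sigma^2}{4\gamma^3}.
\]
Applying $\partial_{x_+}=\frac12\partial_S+\frac14\partial_\gamma$ to $c_0+c_1=1-\sum p_d\gamma^{d-2}\beta_d'(S/\gamma)$ gives $-BA_+/(4\gamma^3)$ instead. This is the first identity in \eqref{eqLe4a}. If $\nu=2$, then $\partial_{x_-}(c_0+c_1)=\frac18[w^0](4-T_1^2)W''=0$ by parity.

In both cases, therefore, the derivative of $1-P(1)$ in $x_+$ along the solutions equals $-3\sigma^2/(4\gamma)\ne0$ where $P(1)=1$. The implicit function theorem yields $x_c(\q)$, and \eqref{eqdiff2} gives the second identity in \eqref{eqLe4a}. For fixed $\q$, integration of \eqref{eqdiff2} gives
\[
1-\frac z{\rho}=\frac{3\sigma^2}{8\gamma^2B}(x_c-x_+)^2\bigl(1+\bigo(x_c-x_+)\bigr).
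\]
We take the square root and invert. The sign is fixed by the fact that the power series satisfy $x_+<x_c$ for $\q=\q^*$ and $0<u<u^*$. This proves \eqref{eqLe4b}.
\end{proof}

\subsection{Scaling Limit of the Recursion}

Let $\mathcal N$ be a small neighbourhood of $P^*$ in $\mathcal P$, restricted to even functions if $\nu=2$. By Rouch\'e's theorem and symmetry, for $P\in\mathcal N$ the zeros of $1-P$ in $|\log|w||\le\delta$ are two points $e^{\pm\kappa}$ close to $1$, together with their negatives if $\nu=2$. Taylor expansion gives
\begin{equation}\label{eqkappa}
1-P(1)=\tfrac12\sigma^2\kappa^2\bigl(1+\bigo(\kappa^2)\bigr).
\end{equation}
If $\operatorname{Re}\kappa>0$, then $P\in\mathcal P_0$. Moving the contour of integration from $|w|=1$ to $|w|=e^{-\delta}$, we find, uniformly in $j$ and $P$,
\begin{equation}\label{eqGL}
\begin{aligned}
G_j&=\bigl(1+(\nu-1)(-1)^j\bigr)\frac{e^{-\kappa j}}{(w\partial_wP)(e^\kappa)}+\bigo(e^{-\delta j})&&(j\ge0),\\
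L_j&=\bigl(1+(\nu-1)(-1)^j\bigr)e^{-\kappa j}+\bigo(e^{-\delta j})&&(j\ge1).
\end{aligned}
\end{equation}
Here $(w\partial_wP)(e^\kappa)=\sigma^2\kappa(1+\bigo(\kappa^2))$, and the remainders are holomorphic on all of $\mathcal N$.

\begin{lemma}\label{Le5}
For $h\ge2$ there is a constant $C_h$, depending only on $h$ and $b$, such that for every fixed positive multiple $m$ of $\nu$
\[
\tau_h(m)=\bigl(\nu mC_h+o(1)\bigr)\,\sigma^{2-2h}\kappa^{6-5h}
\]
as $\kappa\to0$ with $|\arg\kappa|\le\pi/3$, uniformly for $P\in\mathcal N$.
\end{lemma}

\begin{proof}
It suffices to consider a sequence in $\mathcal N$ along which $\eps=|\kappa|\to0$ and $\kappa/\eps\to\zeta$, where $\operatorname{Re}\zeta>0$. Let $\mathsf A(\m)$, $\m\in\mathbb Z_{>0}^k$, be an array that varies along this sequence, and put $|\m|=\sum m_i$. We say that $\mathsf A$ has \emph{order} $e$ and \emph{profile} $\phi$ if
\begin{gather}
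|\eps^e\mathsf A(\m)|\le C(1+\eps|\m|)^C\quad\text{for some constant }C,\label{eqpr1}\\
\eps^e\mathsf A(\m)=\phi(\eps\m)+(-1)^{|\m|}\psi(\eps\m)+o(1).\label{eqpr2}
\end{gather}
Here $\phi,\psi$ are continuous on $(0,\infty)^k$, and \eqref{eqpr2} is required uniformly for $\eps\m$ in compact subsets of $(0,\infty)^k$.

\emph{Summation rule.} Let $\mathsf A(\m,\mathbf a)$ and $\tilde{\mathsf A}(\mathbf a,\tilde\m)$ have orders $e,\tilde e$ and profiles $\phi,\tilde\phi$, where $\mathbf a$ has $l\ge1$ components and $\m$ has at least one. Suppose that \eqref{eqpr1} holds for $\mathsf A$ with an additional factor $\exp(-c\eps(|\mathbf a|-|\m|)_+)$, $c>0$. Then $\sum_{\mathbf a}\mathsf A\tilde{\mathsf A}$ has order $e+\tilde e+l$ and profile $\int\phi\tilde\phi$, where we integrate over the $l$ common variables.

Indeed, \eqref{eqpr1} for the sum is clear. The same bounds allow us to restrict $\eps\mathbf a$ to a compact subset of $(0,\infty)^l$ with an arbitrarily small error. There the product of the two expansions consists of $\phi\tilde\phi+(-1)^{|\m|+|\tilde\m|}\psi\tilde\psi$ and two mixed terms. The first part gives Riemann sums. The mixed terms carry the sign $(-1)^{|\mathbf a|}$, so they cancel in the limit by uniform continuity. In particular, $\psi$ and $\tilde\psi$ have no influence on the new profile.

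\emph{The building blocks.} We have $[a]=\frac12(1+(-1)^a)a_+$. So $K_1,K_2,K_3$ have orders $1,2,2$, and their profiles are fixed homogeneous functions of these degrees. Each kernel vanishes when the sum of the indices $a,c$ exceeds the sum of the others, so the summation rule applies to it. By \eqref{eqGL}, $\tau_1(m)$ has order $0$ and profile $b(\frac12+e^{-\zeta t})$. The array $\sigma^2(G_{m-j}-G_{m+j})$ has order $1$, profile
\[
\zeta^{-1}\bigl(e^{-\zeta|t-t'|}-e^{-\zeta(t+t')}\bigr),
\]
and the required decay in $j$. None of these profiles depends on $\nu$ or on $P^*$.

The array $\tau_0(a,c)=a\delta_{a,c}$ has no profile, so we carry out the sums in \eqref{eqrec2} that contain it. This produces the kernel $mK_1(j,a,m)$ of order $2$ and, when $h+k=3$, the arrays
\begin{gather*}
mm'K_1(j,m,m'),\qquad mK_2(j,m),\qquad m'K_3(j,m,m'),\\
\sum_aaK_1(j,a,a)=\tfrac1{48}(j^3-4j)\mathbf 1_{j\ \mathrm{even}}
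\end{gather*}
of order $3$. Again all profiles are fixed homogeneous functions.

\emph{Induction.} Let $N=h+k-2\ge1$. In each term of \eqref{eqrec2}, the values of $N$ of the factors $\tau$ add up to $N-1$. So the summation rule shows by induction that
\[
\sigma^{2N-2}\,Y_h\ \text{ has order }5N-2,\qquad \sigma^{2N}\tau_h\ \text{ has order }5N,
\]
with profiles that depend only on $h,k,b$ and $\zeta$. The profiles are iterated integrals which converge locally uniformly for $\operatorname{Re}\zeta>0$, so they are holomorphic in $\zeta$. For real $\zeta>0$, a change of variables shows that such a profile of order $e$ satisfies $\phi_\zeta(\mathbf t)=\zeta^{-e}\phi_1(\zeta\mathbf t)$.

\emph{Fixed $m$.} Now let $k=1$, and let $\phi_\zeta$ be the profile of $\sigma^{2h-4}Y_h(j)$, which has order $5h-7$. By \eqref{eqGL}, uniformly in $j\ge1$,
\[
\sigma^2(G_{m-j}-G_{m+j})=(2m+o(1))\bigl(1+(\nu-1)(-1)^{j}\bigr)e^{-\kappa j}+\bigo(e^{-\delta j}).
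\]
If $\nu=2$, then the recursion shows that $\tau_h(\m)$ and $Y_h(\m)$ vanish for odd $|\m|$. So in both cases the second factor may be replaced by $\nu$ in \eqref{eqrec1}, and
\[
\eps^{5h-6}\sigma^{2h-2}\tau_h(m)\to 2\nu m\int_0^\infty e^{-\zeta t}\phi_\zeta(t)\,\dd t .
\]
The right-hand side equals $\nu mC_h\zeta^{6-5h}$ with $C_h=2\int_0^\infty e^{-t}\phi_1(t)\,\dd t$. This holds for $\zeta>0$ by scaling, and then for all $\zeta$ by analytic continuation.
\end{proof}

\subsection{Extracting Coefficients}

For $|\omega|=1$ we write $\omega\cdot\q=(\omega^dq_d)_d$. Let $\Omega=\{e^{2\pi ij/\gcd(D)}:0\le j<\overline d\}$; its elements fix $\q^*$. Near $\q^*$ we define $\lambda(\q)=(6\sigma^2)^{1/5}/B$ at the critical solution. By \eqref{eqLe4a}, this agrees with \eqref{eqTh2}.

\begin{proposition}\label{Pro2}
Uniformly for $\q$ in a neighbourhood of $\q^*$ in $\mathcal Q$,
\begin{equation}\label{eqPro2}
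Z_n(\q)=\sum_{\omega\in\Omega}\omega^{-2n}\bigl(\nu t_\Sf+o(1)\bigr)\bigl(\lambda(\omega\cdot\q)\,n\bigr)^{-5\chi/4}\rho(\omega\cdot\q)^{-n}.
\end{equation}
If $|q_d'|=q_d^*$ for all $d$, but $\q'$ is not of the form $\omega\cdot\q^*$ with $|\omega|=1$, then $Z_n(\q)=\bigo((\rho^*+c)^{-n})$ for some $c>0$, uniformly for $\q$ near $\q'$.
\end{proposition}

\begin{proof}
Let $(u,\q)$ be close to $(u^*,\q^*)$ with $|\arg s|<\pi/2$. By \eqref{eqLe4b} and \eqref{eqkappa} we may take $\kappa=H^{1/4}s^{1/2}(1+\bigo(s))$. Then $|\arg\kappa|\le\pi/3$, and in particular $P\in\mathcal P_0$. Note that $2B=H\sigma^2/3$ and $\sigma^2H^{5/4}=6^{3/2}\lambda^{-5/4}$. For $h\ge2$, equation \eqref{eqM} and Lemma~\ref{Le5} give
\begin{equation}\label{eqsing}
\begin{aligned}
M_h&=\bigl(2\nu BC_h+o(1)\bigr)\sigma^{2-2h}\kappa^{6-5h}\\
&=\bigl(\tfrac\nu3C_h+o(1)\bigr)\bigl(6^{3/2}\lambda^{-5/4}\bigr)^{\chi}\,(1-z/\rho)^{(6-5h)/4}
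\end{aligned}
\end{equation}
as $s\to0$, uniformly in $\q$. For $h=1$, \eqref{eqGL} gives $\tau_1(m)=\mathrm{const}-b\nu m\kappa+\bigo(s)$ when $\nu\mid m$. So \eqref{eqsing} holds with $C_1=-b$, up to a summand that does not depend on $z$. For $h=0$, Lemma~\ref{Le4} gives
\begin{align*}
\gamma^4+2S^2\gamma^2&=\mathrm{const}+\nu\gamma^{-1}B^2(x_+-x_c)+\bigo(s^2)\\
&=\mathrm{const}-\tfrac{\nu}{54}\bigl(6^{3/2}\lambda^{-5/4}\bigr)^2s+\bigo(s^2),
\end{align*}
and we work with this series, whose $n$th coefficient is $(n+1)Z_n$.

Since $M_h(\pm\omega u;\q)=M_h(u;\omega\cdot\q)$, we obtain corresponding expansions near all points $\pm\omega u^*$, $\omega\in\Omega$. Let $u$ be any other point with $|u|\le u^*$. At $(u,\q^*)$ we have $P\in\mathcal P_0$ by Lemma~\ref{Le3}. Then \eqref{eqP1} and \eqref{eqdiff} show that the Jacobian of \eqref{eqsys} with respect to $(x_+,x_-)$ is invertible. So $S$, $\gamma$ and $M_h$ are holomorphic near $(u,\q^*)$. These continuations agree on overlaps, by the uniqueness in the implicit function theorem.

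By compactness there is $c>0$ such that, for $\q$ near $\q^*$, the generating series is holomorphic in the disc $|z|<\rho^*+c$ slit radially outwards from the $\overline d$ points $\omega^2\rho(\omega\cdot\q)$. It is uniformly bounded away from these points. Singularity analysis \cite[Theorems VI.3 and VI.5]{FS} now gives \eqref{eqPro2}, with some constant $K_\Sf$ in place of $t_\Sf$. Here we take $b=0$ if $\Sf$ is orientable, and the difference of the cases $b=1$ and $b=0$ if it is not. The estimate is uniform because all bounds on the contour are. The constant $K_\Sf$ does not depend on $\q^*$.

To identify it, take $q_d^*=1$ for all $d$. For $u=12^{-1/2}$, $S=2u$, $\gamma=4u$ we have $Q=u/(1-ux)=2u\sum_{k\in\mathbb Z}2^{-|k|}w^k$, so $\gamma a_k=\frac23\,2^{-k}$ for $k\ge0$. Thus \eqref{eqsys} holds and $P(1)=1$, so this is the critical solution. We find $\rho=1/12$, $B=2$, $\sigma^2=16/3$ and $\lambda=1$. Comparison with \eqref{eqBC} shows that $K_\Sf=t_\Sf$.

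For $\q'$, Lemma~\ref{Le3} leaves no exceptional point in $|u|\le u^*$. So the series is holomorphic and bounded in a larger disc, uniformly near $\q'$, and Cauchy's estimate applies.
\end{proof}

For $\q=\q^*$ and $\overline d\mid n$ all terms in \eqref{eqPro2} are asymptotically equal, and $\nu\overline d=\gcd(D)$. This proves \eqref{eqTh1} for all regular weights.

\section{Central Limit Theorem}\label{sec4}

\subsection{Convergence}

We follow the usual quasi-power argument \cite[Chapter IX]{FS}. Let $\overline d\mid n$, and let $\q$ be supported on $D$, so that $\omega\cdot\q=\q$ for $\omega\in\Omega$. By Proposition~\ref{Pro2}, for large $n$ we have
\begin{equation}\label{eqquasi}
\log\frac{Z_n(\q)}{Z_n(\q^*)}=n\log\frac{\rho^*}{\rho(\q)}+\bigo(1)
\end{equation}
on a fixed ball around $\q^*$, and all terms are holomorphic. For $q_d=q_d^*e^{\theta_d}$ the left-hand side is the cumulant generating function of $(X_n^{(d)})_d$. By Cauchy's estimates, each joint cumulant equals $n$ times the corresponding $\theta$-derivative of $-\log\rho$, up to $\bigo(1)$. With \eqref{eqLe4a} this gives the stated means and covariances, where $\Sigma_{d,d'}=\partial\mu_d/\partial\theta_{d'}$. It also shows that the finite-dimensional marginals are asymptotically Gaussian.

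Inside the ball, the coordinate $q_d$ can move by a fixed multiple of $r_1^{-d}$. So Cauchy's estimates in this coordinate give, uniformly in $d$,
\[
\mathbb EX_n^{(d)}-\mu_dn=\bigo(q_d^*r_1^d),\qquad \operatorname{Var}X_n^{(d)}=\bigo(n\,q_d^*r_1^d).
\]
Since $r_1<r$, the numbers $q_d^*r_1^d$ decay exponentially. Hence $n^{-1/2}\sum_{d>K}\mathbb E|X_n^{(d)}-\mu_dn|$ tends to $0$ as $K\to\infty$, uniformly in $n$. This proves tightness, and so convergence, in $\ell^1$.

\subsection{The Covariance}

We now drop the stars. If $\nu=1$, put
\[
\mathbf r_d=\bigl(d,\,1,\,\beta_d'(y)/\beta_d(y)\bigr)^T,\qquad \mathsf E=\operatorname{diag}\bigl(0,\,1/B,\,\Psi_\mu''(y)\bigr),\qquad \Gamma=\mathsf E+\sum_d\mu_d\mathbf r_d\mathbf r_d^T .
\]
If $\nu=2$, omit the third coordinate. By Lemma~\ref{Le1}, all diagonal entries of $\mathsf E$ but the first are positive. So $\Gamma$ is positive definite.

\begin{lemma}\label{Le6}
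We have
\begin{equation}\label{eqSigma}
\Sigma_{d,d'}=\mu_d\,\delta_{d,d'}-\mu_d\mu_{d'}\,\mathbf r_d^T\Gamma^{-1}\mathbf r_{d'},
\end{equation}
and $\theta^T\Sigma\theta=0$ if and only if $\theta_d/d$ is constant on $D$. If $D$ is finite, $\mathbf d=(d)_{d\in D}$ and $E=\mathbf d^\perp\subset\mathbb R^D$, then
\begin{equation}\label{eqdet}
\det(\Sigma|_E)=\frac{\|\mathbf d\|_2^2\,\prod_{d\in D}\mu_d}{B\,A_+(\mu)J(\mu)} .
\end{equation}
\end{lemma}

\begin{proof}
Let a dot denote the derivative in a direction $\theta$. From $\mu_d=q_d\xi^d\beta_d(y)/B$ we get $\dot\mu_d=\mu_d(\theta_d+\mathbf r_d^T\mathbf t)$ with $\mathbf t=(\dot\xi/\xi,-\dot B/B,\dot y)^T$. Differentiating \eqref{eqcrit} gives $\sum\dot\mu_d\mathbf r_d=-\mathsf E\mathbf t$. Hence $\Gamma\mathbf t=-\sum\mu_d\theta_d\mathbf r_d$, which proves \eqref{eqSigma}. Consequently
\[
\theta^T\Sigma\theta=\min_{\mathbf t}\Bigl(\sum_d\mu_d(\theta_d+\mathbf r_d^T\mathbf t)^2+\mathbf t^T\mathsf E\mathbf t\Bigr),
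\]
and this vanishes exactly if $\theta$ is proportional to $(d)_{d\in D}$.

For \eqref{eqdet}, replace the first diagonal entry of $\mathsf E$ by $\eta>0$, and call the resulting matrices $\mathsf E_\eta,\Gamma_\eta,\Sigma_\eta$. The matrix determinant lemma gives $\det\Sigma_\eta=\prod\mu_d\cdot\det\mathsf E_\eta/\det\Gamma_\eta$. On the other hand, $\Sigma\mathbf d=0$ and $\mathbf d^T\Sigma_\eta\mathbf d=\eta-\eta^2(\Gamma_\eta^{-1})_{11}$. So $\det\Sigma_\eta\sim\eta\,\|\mathbf d\|_2^{-2}\det(\Sigma|_E)$ as $\eta\to0$. It remains to compute $\det\Gamma$. Put
\[
\Gamma_0=\sum\mu_dd(d-2),\qquad \Gamma_1=\sum\mu_d(d-2)\frac{\beta_d'}{\beta_d},\qquad \Gamma_2=\sum\mu_d\frac{\beta_d''}{\beta_d}.
\]
By \eqref{eqcrit} the second row of $\Gamma$ is $(2,1,1/(1+y))$, and we use it as a pivot. If $\nu=2$, this gives $\det\Gamma=\Gamma_0=A_+$. If $\nu=1$, it gives $\det\Gamma=\Gamma_0\Gamma_2-\Gamma_1^2$. By \eqref{eqode} and \eqref{eqcrit} we have $\Gamma_0=(4-y^2)\Gamma_2+2y\Gamma_1$, so that
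\[
\det\Gamma=\bigl((2-y)\Gamma_2+\Gamma_1\bigr)\bigl((2+y)\Gamma_2-\Gamma_1\bigr)=A_+A_- .\qedhere
\]
\end{proof}

This completes the proof of Theorems~\ref{Th1} and~\ref{Th2}.

\section{Prescribed Degree Sequences}\label{sec5}

We prove Theorem~\ref{Th3} by the saddle point method. By passing to subsequences we may assume that the support $D'$ of $\n$ is fixed and that $\alpha=\n/n$ tends to a frequency vector $\alpha^*$. Let $D\subseteq D'$ be the support of $\alpha^*$, and let $k=|D|$. By assumption, $\alpha^*$ is even if and only if $\alpha$ is. So by Lemma~\ref{Le1} the quantities $y,A_+,J$ converge to their values at $\alpha^*$. Put
\[
f=\sum n_d,\qquad B=\frac n{n-f},\qquad \xi^2=\frac B{1+y},\qquad q_d=\frac{B\alpha_d}{\xi^d\beta_d(y)},\qquad\text{where } y=y(\alpha).
\]
Then \eqref{eqcrit} holds with $\mu=\alpha$, and $\rho(\q)=1$. The sequence $\q$ tends to a regular sequence $\q^*$ with support $D$, to which we apply Proposition~\ref{Pro2} and Lemma~\ref{Le6}.

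With the uniform probability measure on the torus $(\mathbb R/2\pi\mathbb Z)^{D'}$ we have
\[
N_\Sf(\n)\prod_dq_d^{n_d}=\int Z_n(\q e^{i\theta})\,e^{-i\n\cdot\theta}\,\dd\theta,\qquad \q e^{i\theta}=(q_de^{i\theta_d})_d .
\]
Write $\theta'$ for the coordinates in $D$. The integrand is invariant under $\theta_d\mapsto\theta_d+d\phi$, $\phi\in\mathbb R$. So we may let $\theta'$ run over the quotient of $(\mathbb R/2\pi\mathbb Z)^D$ by this circle. The quotient is $E$ modulo a lattice, and its volume is $(2\pi)^{k-1}\gcd(D)/\|\mathbf d\|_2$.

If $\theta'$ lies outside a small fixed neighbourhood of $0$, then the integrand is exponentially small, by the second part of Proposition~\ref{Pro2} and compactness. Inside this neighbourhood we use \eqref{eqPro2}, which is allowed since $q_d\to0$ for $d\in D'\setminus D$. Translating the coordinates in $D'\setminus D$ shows that the $\overline d$ terms lead to integrals of the same form, so we consider $\omega=1$.

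Put $\eta_d=q_d(e^{i\theta_d}-1)$ for $d\in D'\setminus D$, and
\[
\mathcal T=n\|\theta'\|^2+\sum_{d\in D'\setminus D}n_d(1-\cos\theta_d).
\]
Since $nq_d=\bigo(n_d)$ and $q_d\to0$, we have $n|\eta_d|^2=o(\mathcal T)$. Taylor expansion in $(\theta',\eta)$ and \eqref{eqLe4a} therefore give
\begin{align*}
-n\log\rho(\q e^{i\theta})-i\n\cdot\theta={}&-\frac n2\,\theta'^T\Sigma\theta'+\sum_{d\in D'\setminus D}n_d(e^{i\theta_d}-1-i\theta_d)\\
&+\bigo(\|\theta'\|\,\mathcal T)+o(\mathcal T).
\end{align*}
As $\Sigma$ is positive definite on $E$, the real part is at most $-c\mathcal T$ for some $c>0$. The error terms tend to $0$ where $\mathcal T$ is bounded. Moreover,
\[
\int(1+\mathcal T)e^{-c\mathcal T}\dd\theta=\bigo\Bigl(n^{-(k-1)/2}\prod_{d\in D'\setminus D}n_d^{-1/2}\Bigr),
\]
which is the order of the integral without the error terms. So these terms, and the $o(1)$ in \eqref{eqPro2}, may be dropped. We obtain
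\begin{align*}
N_\Sf(\n)\prod_dq_d^{n_d}&\sim t_\Sf(\lambda n)^{-5\chi/4}\frac{\|\mathbf d\|_2}{(2\pi n)^{(k-1)/2}\sqrt{\det(\Sigma|_E)}}\prod_{d\in D'\setminus D}\frac{e^{-n_d}n_d^{n_d}}{n_d!}\\
&\sim t_\Sf(\lambda n)^{-5\chi/4}\sqrt{2\pi nBA_+J}\ \prod_{d\in D'}\frac{e^{-n_d}n_d^{n_d}}{n_d!},
\end{align*}
by \eqref{eqdet} and Stirling's formula. Finally,
\[
\prod_d\Bigl(\frac{n_d}{e\,q_d}\Bigr)^{n_d}=\frac{e^{-f}n^fB^{n-f}}{(1+y)^n}\prod_d\beta_d(y)^{n_d},
\qquad e^{-f}n^fB^{n-f}\sim\frac1{\sqrt B}\Bigl(\frac nB\Bigr)^{\chi}\frac{n!}{V!}.
\]
Inserting $\lambda^5=2A_+/B^4$ gives \eqref{eqTh3}.

\section{Bipartite Maps}\label{sec6}

It remains to prove Theorem~\ref{Th4}. Let $\nu=2$, so that $S=0$. We mark series that count bipartite maps by a circle. They vanish if some boundary has odd degree.

For odd $\ell$ and even $\ell_i$, the series $F_h^\circ$ satisfy \eqref{eqTutte} with two changes, both because the root edge has to join vertices of different colours. The factor $1+b$ becomes $(1+b)/2$, since half of the corners of the second face have the right colour. The factor $b\ell$ becomes $b(\ell-1)/2$, so that $f'$ in \eqref{eqloop} becomes $\frac12(f'-f/x)$. Planar maps with even faces are bipartite, so $\Lambda$ and $\Xi$ are unchanged. For even $j$ we have $\gamma U_j/x=U_{j-1}-U_{j-3}+\cdots\pm U_1$, and the coefficients of this Laurent polynomial are bounded by $1$. So the proof of Proposition~\ref{Pro1} gives, for even arguments,
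\[
\tau_0^\circ(m,m')=\tau_0(m,m'),\qquad \tau_1^\circ(m)=\tfrac12\tau_1(m)+\tfrac b2(-1)^{m/2}.
\]
It also gives \eqref{eqrec1} and \eqref{eqrec2} with all indices even, with $(1+b)/2$ in place of $1+b$, and with $\frac12K_2(j,a)+\bigo(\mathbf 1_{a<j})$ in place of $K_2(j,a)$. For $h\ge1$ we have $M_h^\circ=\gamma^2\tau_h^\circ(2)$. In particular, $M_h^\circ$ continues analytically in the same way as $M_h$.

In the setting of the proof of Lemma~\ref{Le5}, call an array of a given order \emph{negligible} if $\phi=\psi=0$. We claim that, for $N=h+k-2\ge1$, the restrictions of $Y_h^\circ-2^{-h}Y_h$ and $\tau_h^\circ-2^{-h}\tau_h$ to even arguments are negligible of orders $5N-2$ and $5N$. This follows by induction from the summation rule and the following observations.

First, the correction to $K_2$ has lower order. The summand $(-1)^{a/2}$ in $\tau_1^\circ(a)$ has a negligible effect, since it is summed against a kernel and cancels in pairs of consecutive even $a$.

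Second, if $j$ and the $m_i$ are even, then only even $a,c$ contribute to \eqref{eqrec2}, except in the term with $\tau_{h-2}$. In all other terms the factors are therefore $2^{-h_1}2^{-h_2}$, $\frac12\,2^{-(h-1)}$ and $2^{-h}$, as required.

Third, in the term with $\tau_{h-2}$ the indices $a,c$ are both even or both odd. By \eqref{eqpr2}, or directly if $\tau_{h-2}=a\delta_{a,c}$, the two parts differ by a negligible array. Only the first part occurs for bipartite maps, so here the factor is $\frac12\cdot\frac12\cdot2^{-(h-2)}=2^{-h}$.

The last step in the proof of Lemma~\ref{Le5} now shows that \eqref{eqsing} holds for $M_h^\circ$ with $2^{-h}C_h$ in place of $C_h$. For $h=1$ this follows from the formula for $\tau_1^\circ$, and for $h=0$ there is nothing to prove. Hence Proposition~\ref{Pro2} holds for bipartite maps with the constant $2^{-h}t_\Sf$. Sections~\ref{sec4} and~\ref{sec5} use no other information on the numbers $Z_n(\q)$, so Theorem~\ref{Th4} follows.

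\end{document}
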